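\documentclass[12pt]{iopart}

\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\T{{\cal T}}
\def\E{{\cal E}}
\def\M{{\cal M}}
\def\Lap{{\cal C}_{\rm Laputa}}
\def\eps{\varepsilon}
\def\head#1{\vspace{3mm}\noindent{\bf #1}}

\begin{document}

\title{Components of the filled Julia set select the paths of chaotic tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which complex classical paths have a non-zero Stokes multiplier in the exact propagator of the quantum H\'enon map. No hyperbolicity is assumed. A contributing path stays near the components of the filled Julia set that meet the real plane, except for a number of steps bounded linearly by its imaginary action. Exponentially many paths with bounded imaginary action do contribute, and their growth rate lies between two entropies. Both equal the real topological entropy when the filled Julia set is totally disconnected. Unless the real entropy is maximal, the Stokes phenomenon removes all but an exponentially small fraction of the paths. The upper bounds hold for almost every final momentum. We also remove the hyperbolicity assumptions from the theorem of Shudo, Ishii and Ikeda on Laputa chains.
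\end{abstract}

When the classical dynamics is chaotic, tunneling is no longer described by a single instanton. Shudo and Ikeda found numerically that many complex paths take part, and that the important ones form chains in the plane of initial values, the {\it Laputa chains} \cite{SI}. Shudo, Ishii and Ikeda \cite{SII} defined a set $\Lap$ modelling these chains by requiring the imaginary part of the action to converge. For the H\'enon map with real entropy $h>0$ they proved that $\overline{\Lap}$ contains the forward Julia set $J^+$. For hyperbolic maps they obtained $\overline{\Lap}=J^+$, and $\Lap=J^+$ if moreover $h=\log2$. See \cite{SII2,Review} for later developments.

Convergence of the action, however, is a criterion imposed from outside. Whether a path is present in the semiclassical sum is decided by an integer, its Stokes multiplier. For the H\'enon map these integers have been studied through the exact WKB method \cite{SI08,Shudo14,SI16}. In particular, in the horseshoe regime the WKB solutions surviving in the asymptotic region of the final coordinate were enumerated, with a growth rate below the topological entropy \cite{Shudo14}. There are also recent methods for finding the contributing saddles of a given integral \cite{AFH,Feld}. We know of no theorem that controls the multipliers for fixed initial and final states, for arbitrarily long times, in a mixed phase space.

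This Letter gives such a theorem. The idea is that a steepest descent path has only the imaginary action to spend, and that passing from one component of the filled Julia set to another has a definite cost at each time step.

We begin with the model. Let $V(\theta)=c\theta-\theta^3/3$ and
\begin{equation}
F(p,\theta)=(p+\theta^2-c,\ \theta+p+\theta^2-c).
\end{equation}
Orbits are written $x_j=(p_j,\theta_j)$, and $h=h_{\rm top}(F|_{\R^2})$ is the entropy of the bounded real orbits. We assume $c>0$ throughout. This is exactly the case $h>0$. Indeed, $\theta^2$ has mean $c$ for every compactly supported invariant probability measure, so $h=0$ for $c\le0$, and the converse follows from Lemma 2 below. The fixed point $X=(0,\sqrt c)$ is a saddle with eigenvalues $\lambda>1$ and $1/\lambda$.

Fix real momenta $\alpha,\beta$. For $z=(z_0,\dots,z_{n-1})\in\C^n$ put $p_0=\alpha$, $p_n=\beta$, $p_j=z_j-z_{j-1}$ for $0<j<n$, and $x_j(z)=(p_j,z_j)$. With $U=e^{-i\hat p^2/2\hbar}e^{-iV/\hbar}$, the exact propagator $\Psi_n=\langle\beta|U^n|\alpha\rangle$ equals $(2\pi\hbar)^{-1}(2\pi i\hbar)^{-(n-1)/2}\int e^{iS_n/\hbar}dz$, where
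\begin{eqnarray}
S_n(z)=\sum_{j=0}^{n-1}\Bigl[z_j(p_j-p_{j+1})-V(z_j)-\frac{p_{j+1}^2}{2}\Bigr],\\
g_j(z)\equiv\frac{\partial S_n}{\partial z_j}=z_j^2-c+p_j-p_{j+1}.\label{grad}
\end{eqnarray}
The critical points, which we call {\it paths}, are the orbits with $p_0=\alpha$ and $p_n=\beta$. On a path,
\begin{equation}
S_n=\sum_{j<n}s(x_j),\qquad s(p,\theta)=-\frac23\theta^3-\frac12(p+\theta^2-c)^2 .
\end{equation}
On the line $p_0=\alpha$, the final momentum is a polynomial of degree $2^n$ in $\theta_0$. We call $\beta$ {\it regular} if it is a regular value of these polynomials for all $n$. This excludes countably many $\beta$. For regular $\beta$ there are $2^n$ paths, all non-degenerate.

The oscillatory integral is taken as usual over a slightly deformed real space,
\[
\Gamma=\bigl\{z_j=t_j+i\eta\sqrt{1+t_j^2}\ :\ t\in\R^n\bigr\},\qquad \eta>0 .
\]
We also give $\hbar$ a small phase $\varphi>0$ and put $W=\im(e^{-i\varphi}S_n)$; a negative phase would serve equally well. We always fix $n$ first, then take $\eta$ small, and then $\varphi$ much smaller. Since $S_n$ is $\sum z_j^3/3$ plus a real quadratic polynomial,
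\begin{equation}\label{contour}
W\ge\eta\Bigl(\frac18\sum|t_j|^3-C_n\Bigr)\quad\mbox{on }\Gamma .
\end{equation}
The gradient flow of $W$ is
\begin{equation}\label{flow}
\dot z_j=ie^{i\varphi}\,\overline{g_j(z)},\qquad \frac{d}{dt}\bigl(e^{-i\varphi}S_n\bigr)=i\sum_j|g_j|^2 .
\end{equation}
For small $\varphi>0$ no flow line joins two paths. Picard--Lefschetz theory \cite{Pham,Witten} applies, because the leading form of $S_n$ has an isolated critical point, and it gives the following. The unstable manifold $\T_\sigma$ of a path $\sigma$ (its thimble) and the stable manifold $\T^*_\sigma$ are properly embedded copies of $\R^n$. For large $T$ the thimbles form a basis of $H_n(\C^n,\{W\ge T\})$, and
\begin{equation}\label{PL}
\Gamma=\sum_\sigma m_\sigma\T_\sigma,\qquad m_\sigma=\Gamma\cdot\T^*_\sigma\in{\bf Z}.
\end{equation}
The intersection number $m_\sigma$ does not depend on the small parameters. It is the coefficient of the Van Vleck term of $\sigma$ in $\Psi_n$. We say that $\sigma$ {\it contributes} if $m_\sigma\ne0$, and we set
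\[
N_n(E)=\#\{\sigma\ :\ m_\sigma\ne0,\ \im S_n(\sigma)\le E\}.
\]

Next we recall what is needed from complex dynamics. Let $K^\pm$ be the sets of points with bounded forward and backward orbits, $J^\pm=\partial K^\pm$, and let $K=K^+\cap K^-$ be the filled Julia set, which is compact. The following facts are due to Bedford and Smillie and to Bedford, Lyubich and Smillie \cite{BS1,BS3,BLS,BSmax}.

(F1) The functions $G^\pm=\lim2^{-n}\log^+\|F^{\pm n}\|$ are continuous and plurisubharmonic, and vanish exactly on $K^\pm$. Their maximum is the pluricomplex Green function of $K$. On $K^+$ the forward iterates are locally uniformly bounded and accumulate on $K$. Off $K^+$, $p_n\to\infty$ locally uniformly.

(F2) $F|_K$ has a unique measure $\mu$ of maximal entropy $\log2$, and it is ergodic. Its support is the closure of the saddle periodic points, and also of the transverse homoclinic points of $X$. The stable manifold $W^s(X)$ is a dense subset of $J^+$.

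(F3) If $h=\log2$, then $K$ is a Cantor set in $\R^2$.

The object that governs the multipliers is
\[
K^\flat=\mbox{the union of the connected components of $K$ that meet }\R^2 .
\]
It contains the bounded real orbits and, for example, the complexified KAM curves. A Hausdorff limit of continua in $K$ is a continuum in $K$. Hence $K^\flat$ is compact, and

\vspace{1mm}
\noindent$(*)$ {\it a component of $K$ that comes sufficiently close to $\R^2$ lies in any prescribed neighbourhood of $K^\flat$.}
\vspace{1mm}

\noindent Let $\widehat K$ be obtained from $K^\flat$ by collapsing each component to a point. Let $h_-$ and $h_+$ be the topological entropies of $F$ on $\widehat K$ and on $K^\flat$. Since $K\cap\R^2$ lies in $K^\flat$ and maps onto $\widehat K$,
\[
h_-\le h\le h_+ ,
\]
with equalities if $K$ is totally disconnected. Our main result is the following.

\head{Theorem 1.} {\it Let $c>0$ and $|\alpha|,|\beta|\le A$, with $\beta$ regular.
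\begin{enumerate}
\item For each $\eps>0$ there is $C=C(c,A,\eps)$ such that every contributing path, of any length $n$, satisfies $\im S_n\ge0$ and
\begin{equation}\label{rule}
\#\{j<n\ :\ {\rm dist}(x_j,K^\flat)>\eps\}\le C\,(1+\im S_n).
\end{equation}
\item There is $E_0=E_0(c,A)$ such that
\[
\liminf_{n\to\infty}\frac1n\log N_n(E_0)\ge h_->0 .
\]
For every $\alpha$, almost every $\beta$ and all finite $E$,
\[
\limsup_{n\to\infty}\frac1n\log N_n(E)\le h_+ .
\]
\item If $h<\log2$, there is $b=b(c,A)<2$ such that, for every $\alpha$ and almost every $\beta$, at most $b^n$ of the $2^n$ paths contribute when $n$ is large. If $h=\log2$, then $\frac1n\log N_n(E_0)\to\log2$.
\end{enumerate}}

To state the result on Laputa chains, let $\M^\beta_\infty$ be the set of limits of sequences whose $n$th term lies on the curve $\{x\in\C^2:p_n(x)=\beta\}$. This is the Hausdorff limit used in \cite{SII} whenever that limit exists. It contains $J^+$, by the convergence theorem for currents of Bedford and Smillie \cite{SII,BS1}. Following \cite{SII}, put
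\[
\Lap=\Bigl\{x\in\bigcup_{\beta\in\R}\M_\infty^\beta\ :\ \sum_{j\ge0}|\im s(F^jx)|<\infty\Bigr\}.
\]

\head{Theorem 2.} {\it For every $c>0$:
\begin{enumerate}
\item $\overline{\Lap}=J^+$.
\item $\Lap=J^+$ if and only if $h=\log2$.
\end{enumerate}}

We now give the proofs. The key estimate is uniform in the dimension $n$. It is similar in spirit to the crossing energy bounds of Floer theory \cite{CGG}, but it needs neither a hyperbolic nor an isolated invariant set.

\head{Lemma 1.} {\it Let $|\alpha|,|\beta|\le A$. Let $\ell$ be a piece of a flow line of (\ref{flow}) having a critical point as one of its two ends, and let $\E$ be the variation of $W$ along $\ell$.

(a) On $\ell$ we have $\max_k|z_k|\le C(c,A)(1+\E)^{1/3}$.

(b) For all but $C(c,A,\eps)(1+\E)$ indices $j$, the curve $x_j(\ell)$ lies in the $\eps$-neighbourhood of a single component of $K$.}

\head{Proof.} By (\ref{flow}), $\E=\sum_k\E_k$, where
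\[
\E_k=\int_\ell|g_k|^2dt=\int_\ell|g_k|\,|dz_k| .
\]
Choose $R$ with $R^2/2\ge c+2A+12R$. Applying $g_k=0$ to the largest coordinate shows that critical points have $\max|z_k|<R$. We claim that
\begin{equation}\label{apriori}
R_k\ge R,\ \ R_{k\pm1}\le2R_k,\ \ \E_k<R_k^3/2\ \ \mbox{for all }k
\end{equation}
implies $|z_k|<2R_k$ on $\ell$ for all $k$. If not, follow $\ell$ from the critical point until some $|z_k|$ first reaches $2R_k$. During its last passage from $R_k$ to $2R_k$ its neighbours are at most $4R_k$ in modulus. Then (\ref{grad}) gives $|g_k|\ge R_k^2-c-2A-12R_k\ge R_k^2/2$. Hence $\E_k\ge R_k^3/2$, a contradiction. The choice $R_k=R+(2\E)^{1/3}$ proves (a).

For $0<\delta<1$, call $j$ {\it quiet} if $1/\delta\le j\le n-1/\delta$ and
\[
\E_k\le\delta\,(1+|k-j|)^2\quad\mbox{for all }k .
\]
Since $\sum_j(1+|k-j|)^{-2}<3$, at most $(4+3\E)/\delta$ indices are not quiet. For quiet $j$, condition (\ref{apriori}) holds with $R_k=R(1+|k-j|)$. Differentiating (\ref{grad}) along the flow then gives
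\[
\Bigl|\frac{d}{dt}|g_k|^2\Bigr|\le(8R_k+6)|g_k|^2+|g_{k-1}|^2+|g_{k+1}|^2 .
\]
As $g_k$ vanishes at the critical point, we obtain on all of $\ell$
\begin{equation}\label{quiet}
|z_k|\le2R(1+|k-j|),\qquad |g_k|^2\le C\delta\,(1+|k-j|)^3 .
\end{equation}

It remains to see that quiet indices have the property in (b) once $\delta$ is small in terms of $c,A,\eps$. Otherwise there are counterexamples with $\delta\to0$, in which $n,j,\alpha,\beta,\varphi,\ell$ may all vary. By (\ref{quiet}), a subsequence of the curves $x_j(\ell)$ converges to a continuum $Q$. Take a point of $Q$ and points of the flow lines approximating it. Shift $j$ to $0$ and pass to a diagonal subsequence. By (\ref{quiet}) the limit is a two-sided orbit of $F$ through the given point, growing at most linearly. So $G^\pm=0$ there, and $Q\subset K$. Thus $Q$ lies in one component of $K$, a contradiction. \hfill QED

\head{Proof of Theorem 1(i).} If $m_\sigma\ne0$, then $\T^*_\sigma$ meets $\Gamma$ at some point $z$. By (\ref{contour}), the flow line from $z$ to $\sigma$ has
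\[
0\le\E=W(\sigma)-W(z)\le\im S_n(\sigma)+o(1)
\]
as $\eta,\varphi\to0$. This gives the familiar inequality $\im S_n\ge0$. By Lemma 1, for all but $C(1+\im S_n)$ indices, $x_j(\sigma)$ and $x_j(z)$ are within $\eps'$ of one component of $K$. For these indices $x_j(z)$ is bounded, and hence within $O(\eta)$ of $\R^2$. If $\eps'$ is small enough, $(*)$ gives (\ref{rule}). \hfill QED

\vspace{3mm}
The strict inequalities in Theorem 1 require a supply of small components. The use of entire function theory on unstable manifolds follows \cite{BS6,DL}.

\head{Lemma 2.} {\it There is a compact invariant set in $\R^2$ with positive entropy, each point of which is a component of $K$. If $h<\log2$, some non-real saddle periodic point is a component of $K$.}

\head{Proof.} {\it Step 1: $X$ has a real transverse homoclinic point.} This is essentially known \cite{Devaney,CR}, and we include the argument. In this step all manifolds are real.

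The outer branch of $W^u(X)$ has $p>0$, $\theta>\sqrt c$, and its orbits increase to infinity. The inner branch starts with $p<0$ and must reach $p=0$. Otherwise $\theta_j$ would decrease along its orbits, to $-\infty$ or to $-\sqrt c$. In the first case $p_{j+1}-p_j\to+\infty$. In the second, $p_j$ is negative and decreasing, yet tends to $0$. Both are impossible.

Let $\gamma$ be the arc of this branch from $X$ to the first point $q_0$ with $p=0$. The involution $\iota(p,\theta)=(-p,\theta-p)$ conjugates $F$ to $F^{-1}$. So $q_0$ is homoclinic, and $\gamma\cup\iota\gamma$ bounds a Jordan domain $\Omega=\iota\Omega$. The outer branches lie outside $\Omega$, so near $X$ it is the quadrant between the inner branches.

If $W^u(X)$ missed $\Omega$, so would $W^s(X)$, and hence so would the boundaries of $F^{\pm1}\Omega$. Then $F\Omega=\Omega$, and $\partial\Omega$ would be a saddle connection. An entire diffeomorphism has none \cite{Ushiki}. So the inner branch enters $\Omega$. It later passes through points $F^kq_0\in\iota\gamma$, so it contains an arc in $\Omega$ ending at an interior point of $\iota\gamma$.

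Near $X$ use Moser's analytic normal form $(u,v)\mapsto(u\Lambda(uv),v/\Lambda(uv))$, where $\Lambda(0)=\lambda$ \cite{Moser} and $\Omega$ is $\{u,v>0\}$. An iterate of the end of our arc is a graph $\log v=a_1(t)$ over small $t=uv>0$, with $a_1$ a convergent Puiseux series. By symmetry, $W^s(X)$ contains a graph $\log u=a_2(t)$. The $m$th image of the first graph meets the second where
\[
\log t-a_1(t)-a_2(t)+m\log\Lambda(t)=0 .
\]
For large $m$ the left side changes sign on $(0,m^{-2})$, and its derivative there is $(1+o(1))/t$. The root gives a transverse homoclinic point $q$.

{\it Step 2: enclosing $q$.} Parametrize the complex manifold $W^u(X)$ by a real entire map $\psi$ with $F\psi(\zeta)=\psi(\lambda\zeta)$ and $\psi(1)=q$. The subharmonic function $G^+\circ\psi$ is doubled by $\zeta\mapsto\lambda\zeta$, so it has finite order. By the Denjoy--Carleman--Ahlfors theorem \cite{Hayman}, the set $O=\{G^+\circ\psi>0\}$ has finitely many components. Multiplication by $\lambda$ permutes them.

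By the inclination lemma, the real branch through $q$ accumulates on the outer branch. So $O$ contains a positive number. Hence there are $0<t<1<\lambda^kt$ with $t$ and $\lambda^kt$ in the same component of $O$. Since $O$ is symmetric about $\R$, they can be joined in $O$ within the closed upper half-plane. This curve and its mirror image surround $1$.

Thus $q$ lies in a relatively compact open set $D^u\subset W^u(X)$ whose boundary misses $K$. In the same way we get $D^s\subset W^s(X)$ containing $q$.

{\it Step 3: point components.} Let $r$ be a transverse homoclinic point, real or not, whose orbit meets both $D^u$ and $D^s$. By the Birkhoff--Smale theorem, the orbits staying in a suitable neighbourhood of the closure of the orbit of $r$ form a hyperbolic Cantor set $\Sigma$. They are coded by the times between successive excursions along $r$. For large $m$, let $\Sigma_m\subset\Sigma$ consist of the orbits for which all these times are $m$ or $m+1$. It has positive entropy, it is real if $r$ is real, and it contains a saddle periodic point tending to $r$ as $m\to\infty$. We claim that for large $m$ its points are components of $K$.

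Take a small coordinate bidisc $\Delta$ at $X$ whose axes are the local invariant manifolds. On $\overline\Delta$ the map uniformly expands $|u|$ and contracts $|v|$. Replacing $D^u,D^s$ by iterates, we may assume that their closures lie in the axes of $\Delta$, and that $F^{-a}r\in D^u$ and $F^ar\in D^s$ for some $a$. The set
\[
B_l=\{x\in K:\ x,\dots,F^lx\in\Delta,\ v(x)\in D^s,\ u(F^lx)\in D^u\}
\]
is open in $K$. For large $l$ it is also closed. Indeed, monotonicity of $|u|$ and $|v|$ keeps the iterates away from $\partial\Delta$. Also $u(x)$ and $v(F^lx)$ are exponentially small in $l$, while $\partial D^s$ and $\partial D^u$ have positive distance from $K$.

Let $y\in\Sigma_m$ be the point near $r$ of an excursion, and let $Q$ be its component in $K$. By connectedness, $F^aQ\subset B_l$ and $F^{-a}Q\subset F^{l'}B_{l'}$ with $l,l'\ge m-2a$. Any Hausdorff limit of such $Q$ as $m\to\infty$ is therefore a continuum in $F^{-a}\overline{D^s}\cap F^a\overline{D^u}$ containing $r$. By transversality it equals $\{r\}$.

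So the components have small diameter within any fixed number of steps of an excursion. At the other times they are deep inside a passage through $\Delta$, and hence close to $X$. Thus the diameters of all components meeting $\Sigma_m$ tend to $0$ uniformly. For large $m$ these components stay in the neighbourhood defining $\Sigma$. They lie in $\Sigma$, and so are points.

The choice $r=q$ proves the first assertion. If $h<\log2$, then ${\rm supp}\,\mu\not\subset\R^2$, so by (F2) there is a non-real transverse homoclinic point. By the inclination lemma at $q$, the sets $F^kD^u$ and $F^{-k}D^s$ meet transversally near it for large $k$. Taking this intersection as $r$ proves the second assertion. \hfill QED

\vspace{3mm}
The first set of Lemma 2 embeds in $\widehat K$, so $h_->0$. We can now produce contributing paths. The method is to intersect the decomposition (\ref{PL}) with a dual thimble of a {\it different} boundary value problem, one which has a real solution.

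\head{Proof of the lower bound in Theorem 1(ii).} Let $y\in K\cap\R^2$ and $\eps>0$. Perturb $y$ slightly in $\R^2$ so that its first $n$ iterates move by less than $\eps$ and its initial and final momenta $\alpha',\beta'$ have $\beta'$ regular. This gives a real critical point $w$ of the action $S_n'$ with data $\alpha',\beta'$. These data are bounded in terms of $c$, so we may enlarge $A$ to bound them. Let $W'=\im(e^{-i\varphi}S_n')$, and let $L$ be the stable manifold of $w$ for the gradient flow of $W'$.

First, $\Gamma\cdot L=\pm1$, as usual for a real saddle. Indeed, by (\ref{contour}) the intersection lies in the part of $L$ where $W'\ge W'(w)-o(1)$, which shrinks to $w$. At $\varphi=0$ the local stable manifold is transverse to $\R^n$, because the Hessian of $W'$ is negative definite on the former and zero on the latter. So there is exactly one intersection, and it is transverse.

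Next, $S_n-S_n'=(\alpha-\alpha')z_0-(\beta-\beta')z_{n-1}-(\beta^2-\beta'^2)/2$. For $z\in L$ put $\E'=W'(w)-W'(z)\ge0$. Since $W'(w)=o(1)$, Lemma 1(a) gives
\begin{equation}\label{onL}
W(z)\le-\E'+C(1+\E')^{1/3},
\end{equation}
with $C$ independent of $n$. Thus the properly embedded manifold $L$ misses $\{W\ge T\}$ for large $T$, and intersection with $L$ is well defined on $H_n(\C^n,\{W\ge T\})$. From (\ref{PL}),
\[
\sum_\sigma m_\sigma\,(\T_\sigma\cdot L)=\pm1 .
\]
So there are a contributing path $\sigma$ and a point $z\in\T_\sigma\cap L$. Put $\E=W(z)-W(\sigma)\ge0$. By (\ref{onL}),
\[
\im S_n(\sigma)+\E+\E'\le1+C(1+\E')^{1/3}.
\]
All three terms on the left are non-negative. Hence each is at most a constant $E_0(c,A)$.

Let ${\cal P}$ be a finite partition of $K$ into open and closed sets, and take $5\eps$ smaller than their mutual distances. Label each point of $\C^2$ by a nearest member of ${\cal P}$. Apply Lemma 1(b) to the two flow lines joining $z$ to $\sigma$ and to $w$. It shows that $x_j(\sigma)$ and $F^jy$ have the same label for all but $C'$ indices, where $C'$ is independent of $n$ and $y$. Therefore
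\[
\#\{\mbox{${\cal P}$-itineraries of length $n$ in }K\cap\R^2\}\le(1+n\,\#{\cal P})^{C'}N_n(E_0).
\]
The space of components of $K$ is compact and totally disconnected, and $K\cap\R^2$ maps onto $\widehat K$. So the supremum over ${\cal P}$ of the growth rate of the left side is $h_-$. As $E_0$ does not depend on ${\cal P}$, the bound follows. \hfill QED

\vspace{3mm}
For the upper bounds we must allow for many paths lying very close together. Let $B$ be a closed bidisc containing the points $x_0,\dots,x_{n-1}$ of all paths with $|\alpha|,|\beta|\le A$. For a continuous real function $f$ on $\C^2$, let $H(f)$ be the supremum of the entropies of the invariant probability measures $\nu$ on $K$ with $\int f\,d\nu\ge0$, or $0$ if there are none.

\head{Lemma 3.} {\it For each $\alpha$ and almost every $\beta$ in $[-A,A]$, the number of paths with $\sum_{j<n}f(x_j)\ge-\sqrt n$ has upper exponential growth rate at most $H(f)$.}

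\head{Proof.} Let $Y_n$ be the set of points of the line $p=\alpha$ for which $x_0,\dots,x_{n-1}$ lie in $B$ and satisfy this inequality. It does not depend on $\beta$. Let $Z_n$ be a maximal $(n,\eps)$-separated subset of $Y_n$. Every limit of the averaged orbit measures of $Z_n$ is invariant, lives on $K$, and has $\int f\ge0$. Misiurewicz's proof of the variational principle \cite{Walters} therefore gives $\limsup\frac1n\log\#Z_n\le H(f)$.

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $x\in Z_n$ set
\[
\chi(\theta_0)=\prod_{j<n}\chi_0\bigl((F^j(\alpha,\theta_0)-F^jx)/\eps\bigr).
\]
Stokes' formula in the $\theta_0$-plane and the Cauchy--Schwarz inequality give
\begin{eqnarray*}
\int_\R\ \sum_{p_n(\theta_0)=\beta}\chi(\theta_0)\,d\beta&=&\Bigl|\int_{\im p_n>0}d\chi\wedge d\,\re p_n\Bigr|\\
&\le&\frac{Cn}{\eps}\max_{j<n}\,{\rm area}\,F^j({\rm supp}\,\chi).
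\end{eqnarray*}
Here we used $|dp_n/d\theta_0|\le C\|dx_{n-1}/d\theta_0\|$ on the support, and the fact that the area is $\int\|dx_j/d\theta_0\|^2$.

Yomdin's theorem \cite{Yomdin} states that for a $C^\infty$ map on a compact region and any $\kappa>0$, if $\eps$ is small, the part of a fixed smooth disc in any $(j,2\eps)$ Bowen ball has $j$th image of area at most $Ce^{\kappa j}$. Now sum over $x\in Z_n$. The number of paths in question has integral over $\beta$ at most $e^{n(H(f)+2\kappa)}$ for large $n$. By the Borel--Cantelli lemma, for almost every $\beta$ it is eventually at most $e^{n(H(f)+3\kappa)}$. Let $\kappa\to0$ along a sequence. \hfill QED

\head{End of the proof of Theorem 1.} Put $\rho={\rm dist}(\cdot,K^\flat)$, which is bounded on $B$. By (\ref{rule}), every contributing path satisfies
\begin{equation}\label{sumrule}
\sum_{j<n}\rho(x_j)\le\eps n+C_\eps(1+\im S_n).
\end{equation}
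Those with $\im S_n\le E$ are therefore counted by Lemma 3 with $f=\eps-\rho$, once $n$ is large. Entropy is upper semicontinuous in the measure \cite{Newhouse}, so $H(\eps-\rho)\to h_+$ as $\eps\to0$. This completes (ii).

Let $h<\log2$. By Lemma 2 and (F2), ${\rm supp}\,\mu\not\subset K^\flat$. Choose $0<\eps<\int\rho\,d\mu$, and put $f=\eps-\rho+C_\eps\im s$. By (\ref{sumrule}), {\it all} contributing paths have $\sum f(x_j)\ge-C_\eps$. By uniqueness, $\mu$ is invariant under complex conjugation. Hence $\int\im s\,d\mu=0$ and $\int f\,d\mu<0$. The measures with $\int f\ge0$ thus form a compact set not containing $\mu$, and so $H(f)<\log2$. Lemma 3 gives the first part of (iii). If $h=\log2$, then $h_-=\log2$ by (F3), and (ii) gives the second part. \hfill QED

\head{Proof of Theorem 2.} (i) As observed in \cite{SII}, $W^s(X)\subset\Lap$, so $\overline{\Lap}\supset J^+$. For the converse we show $\M^\beta_\infty\subset J^+$. By (F1), $\M_\infty^\beta\subset K^+$.

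Suppose that $x\in\M^\beta_\infty$ is interior to $K^+$. The iterates are equicontinuous near $x$, so $p_n(x)\to\beta$. Since $\theta_n$ is bounded, $\beta=0$. Also $\theta_n^2-c=p_{n+1}-p_n\to0$. So the orbit converges to a fixed point $(0,\theta_*)$. A limit of the maps $F^n$ near $x$ has Jacobian $1$ and takes values in $K$, so this fixed point is interior to $K$. By Cartan's averaging argument, $F$ is linearizable there, with eigenvalues $e^{\pm i\omega}$. Here $\omega/2\pi$ is real and irrational, because no iterate of $F$ is the identity.

A standard twist computation excludes this. Linearization gives a family of solutions $\theta_j=\theta_*+\sum_ky_ke^{ikj\omega}$ with $y_{\pm1}=a$ small and arbitrary, $y_0=O(a^2)$ and $y_k=O(a^{|k|})$. With $\tau=2\cos\omega$ they satisfy
\[
(2\cos k\omega-\tau)\,y_k=\sum_ly_ly_{k-l}.
\]
To leading order, $y_0=2a^2/(2-\tau)$ and $y_{\pm2}=-a^2/((2-\tau)(1+\tau))$. The equation for $k=1$ reads
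\[
ay_0+ay_2+y_3y_{-2}=O(a^7).
\]
Its cubic term forces $\tau=-1/2$. In that case, up to higher orders,
\[
y_0=\frac45a^2+\frac{96}{125}a^4,\quad y_{\pm2}=-\frac45a^2+\frac{896}{375}a^4,\quad y_3=-\frac{64}{75}a^3 .
\]
The left side is then $\frac{96}{25}a^5+\cdots$, a contradiction.

(ii) Let $h=\log2$. By (F3), $K\subset[-r,r]^2$ for some $r$. The Green function $G_r$ of the segment $[-r,r]$ satisfies $|\im\zeta|\le r\sinh G_r(\zeta)$. By the extremal property in (F1), both $G_r(p)$ and $G_r(\theta)$ are at most $\max(G^+,G^-)$. For $x\in K^+$ this gives
\[
|\im p_j|,\ |\im\theta_j|\le r\sinh\bigl(2^{-j}G^-(x)\bigr).
\]
The orbit is bounded and $s$ is a real polynomial, so $\sum|\im s(x_j)|<\infty$. Hence $\Lap=J^+$.

Conversely, let $\Lap=J^+$. Then $s$ is real at every saddle periodic point, so $s$ and $s\circ F$ are real on ${\rm supp}\,\mu$. At $X$ their differentials are $-2c\,d\theta_0$ and $-2c\,d\theta_1$, which are independent. So $(s,s\circ F)$ is injective near $X$ and commutes with conjugation, and ${\rm supp}\,\mu$ is real near $X$. Thus $\mu(\R^2)>0$. By ergodicity $\mu(\R^2)=1$, and $h=\log2$. \hfill QED

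\vspace{3mm}
The lower bound in Theorem 1 applies to transitions that are strictly forbidden. If $\alpha>c+\sqrt c+1/4$, every real orbit starting at $p_0=\alpha$ has $p_1\ge\alpha-c$ and $\theta_1>\sqrt c$, and its momentum increases from then on. For $\beta<\alpha-c$ there is thus no real path of any length. Nevertheless exponentially many complex paths contribute, with imaginary action bounded independently of time.

This has a consequence for the exact amplitude. Along a path, $\partial S_n/\partial\beta=-\theta_{n-1}-\beta$, and distinct paths have distinct $\theta_{n-1}$. So for $\beta$ outside a countable set the critical values are distinct, and the dominant terms cannot cancel identically. Hence $\limsup_{\hbar\to0}\hbar\log|\Psi_n|\ge-E_0$ for every $n$.

When $K$ is totally disconnected, Theorem 1 gives the exact law
\[
\lim_{n\to\infty}\frac1n\log N_n(E)=h_{\rm top}(F|_{\R^2})\qquad(E_0\le E<\infty)
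\]
for almost every $\beta$. This covers every real parameter at which the complex map is a horseshoe, whether or not $K$ is real. It does not conflict with the smaller rate of \cite{Shudo14}, which concerns the asymptotic region rather than a fixed final state.

In a mixed phase space we have only the bounds $0<h_-\le h_+<\log2$, and we do not know whether they coincide. We have also not proved the conjecture that $K^+$ has empty interior \cite{SII2}. Theorem 2 avoids it because $\M^\beta_\infty$ is a limit along the full sequence of times.

In this way the two parts of the complex description are separated. The Laputa chains fill out the whole forward Julia set at every chaotic parameter. The exact propagator makes a finer selection: apart from a number of steps paid for by their imaginary action, its paths stay near those components of $K$ that reach the real plane.

\end{document}
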